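# Zero Permeability Filters: The optimal height and bandwidth of the transmission peak

Claude

*Autonomous unpublished manuscript*

# Abstract

A lossy slab whose permeability passes through zero has been proposed as a narrow band pass filter, on the basis of one Lorentzian example. In this paper we find the optimal performance of such filters over all passive and causal media. The transmittivity of a homogeneous slab of thickness $d$ never exceeds $(1+kd\,Im[\epsilon]/4)^{-2}$. For a given lossy permittivity and any permeability, the total width of the pass band is at most of order $d^{-2}$ and its area at most of order $d^{-4}$. We obtain the best constants and the media that reach them. For an arbitrary passive structure, we show that the band over which the phase and the attenuation stay within given tolerances is limited by a logarithmic capacity. This limit is also sharp.

&nbsp;

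Some time ago it was proposed[1] that the transmission peak of wire and split ring metamaterials is due to a zero of the permeability $\mu(\omega)$. Such a *zero permeability material* (Z$\mu$M) would be a filter whose band narrows quickly with the thickness. Related effects are known in ferromagnetic metals[2] and in slabs of zero permittivity[3]. For an acoustic analogue made of $N$ resistive sheets, the line shape and a width proportional to $N^{-2}$ have been derived[4]. Each of these works assumes a particular dispersion law.

Limits that hold for every dispersion law have been found for the constitutive parameters. These include the least variation or loss of the refractive index in a band[5], the least distance of a susceptibility from a negative constant[6], and sum rules[7,8], (see Ref. 9 for a review). However, they do not determine the best filter, because the transmittivity depends nonlinearly on both $\epsilon$ and $\mu$, and is dominated by reflections when $\mu\approx0$. Nor does a bound on $\epsilon$ or $\mu$ apply to a composite that has no effective parameters.

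Here we optimize the transmission itself. *We obtain sharp limits to the height of the peak (I), to its width and area (II), and to the band in which any passive structure can imitate a zero index (III).* To our knowledge these limits are new.

Let us take a homogeneous slab in vacuum, at normal incidence. We write $k=\omega/c$, $\tau=d/c$, $a=kd\epsilon$ and $b=kd\mu$. The transmitted amplitude, referred to the two faces, is given by

$$\frac1t=\cos x-\frac i2(a+b)\frac{\sin x}{x},\qquad x^2=ab, \tag{1}$$

and $T=|t|^2$. This is Eq. (1) of Ref. 1 without its factor $e^{-ikd}$. We admit any passive and causal permeability that tends to unity at high frequency:

$$\mu(\omega)=1+\int_{[0,\infty)}\frac{d\sigma(\xi)}{\xi-\omega^2},\qquad \sigma\ge0,\qquad\int\frac{d\sigma}{1+\xi}<\infty. \tag{2}$$

A *Herglotz function* is an analytic map $h$ of the upper half plane $H$ into itself. Its *slope* is $\lim_{y\to\infty}h(iy)/iy$, and we call it odd if $h(-z^*)=-h(z)^*$. Eq. (2) holds exactly when $\omega\mu$ is an odd Herglotz function of slope 1. It also makes $m=\omega^2\mu$ a Herglotz function of $\zeta=\omega^2$, of slope 1, with $Im[m]\ge Im[\zeta]$ [8]. Statements on boundary values are meant almost everywhere, and $|E|$ denotes the length of a set $E$.

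We begin with the height. Let $g_e=Im[a]\ge0$ and $g_m=Im[b]\ge0$ be the electric and magnetic losses.

**(I)** *Every passive homogeneous slab satisfies*

$$T\le(1+g_e/4)^{-2}. \tag{3}$$

*For $g_m=0$, this is the supremum of $T$ over $Re[\epsilon]$ and $Re[\mu]$. Whenever $\sqrt{g_e}+\sqrt{g_m}\ge2$, that supremum is*

$$\sup_{r\in\mathbb R}\,(\cosh Q+\cosh r\,\sinh Q)^{-2},\qquad Q=\tfrac12(g_ee^{-r}+g_me^{r}). \tag{4}$$

By continuity we may assume $ab\neq0$. With principal roots, put $x=\sqrt a\sqrt b=p+iq$ and $\sqrt a/\sqrt b=e^{r+i\psi}$, so that $q\ge0$ and $\cos\psi\ge0$. Then

$$g_e=e^{r}(q\cos\psi+p\sin\psi),\qquad g_m=e^{-r}(q\cos\psi-p\sin\psi). \tag{5}$$

Hence $|p\sin\psi|\le q\cos\psi=Q$ and $g_e\le2e^rq$. Eq. (1) becomes $1/t=\cos x-i\cosh(r+i\psi)\sin x$, whose squared modulus is

$$\cos^2p+\sinh^2q+(\sinh^2r+\cos^2\psi)(\sin^2p+\sinh^2q)+\cosh r\cos\psi\sinh2q+\sinh r\sin\psi\sin2p.$$

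This is a sum of two squares:

$$1/T=A^2+B^2,\qquad A=\sinh r\sin p+\sin\psi\cos p,\qquad B=\cos\psi\cosh q+\cosh r\sinh q. \tag{6}$$

If $|p|\ge1$, then $q\cos\psi\ge|\sin\psi|$ and $\cos\psi>0$, so that

$$B\ge\cos\psi\,(1+q^2/2)+e^rq/2\ge\tfrac12(\cos\psi+1/\cos\psi)+g_e/4\ge1+g_e/4.$$

If $|p|\le1$, we use $T^{-1/2}\ge A\sin\psi+B\cos\psi$. The right side equals

$$(\cos^2\psi\cosh q+\sin^2\psi\cos p)+\tfrac12e^{r}(\cos\psi\sinh q+\sin\psi\sin p)+\tfrac12e^{-r}(\cos\psi\sinh q-\sin\psi\sin p).$$

The first term is at least $1+(q^2\cos^2\psi-p^2\sin^2\psi)/2\ge1$, and the third is nonnegative. The second exceeds $g_e/4$ by at least $e^r[q\cos\psi+(2\sin p-p)\sin\psi]/4$, which is nonnegative because $|2\sin p-p|\le|p|$. This proves Eq. (3).

If $\sqrt{g_e}+\sqrt{g_m}\ge2$, the Schwarz inequality gives $Q\cosh r\ge1$. At fixed $r$ and $Q$, write $s=\cos\psi$ and $q=Q/s$. Then

$$dB/ds=\cosh q-q\sinh q-(Q\cosh r/s^2)\cosh q\le0.$$

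Thus $B$ is least at $s=1$, and $T$ is bounded by Eq. (4). Conversely, take $a=n\pi e^r+ig_e$ and $b=n\pi e^{-r}+ig_m$, with integer $n\to\infty$. Then $x=n\pi+iQ+O(1/n)$ and $1/|t|\to\cosh Q+\cosh r\sinh Q$. For $g_m=0$ and $r\to\infty$ this tends to $1+g_e/4$, which completes the proof of (I).

To treat the width, we need to know over what range of frequencies a Herglotz function can remain in a given set. We call a compact set $S\subset\overline H$ a *window* if each of its components meets the real axis. The unbounded component $\Omega$ of $H\setminus S$ is then simply connected. Let $f$ map $H$ conformally onto $\Omega$, with $f(z)=z+O(1/z)$ at infinity.

By reflection, $f$ extends across an open part of the real axis, which it maps onto the real boundary points of $\Omega$ outside $S$. The rest of the axis is a compact set $Y$. The boundary values of $f$ on $Y$ lie in $S$, and $f^{-1}(w)$ approaches $Y$ when $w$ approaches $S$. We define the capacity $C(S)$, and record the Herglotz representation of $f$:

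$$C(S)=|Y|,\qquad f(z)=z+\int_Y\frac{d\theta(u)}{u-z}, \tag{7}$$

where $\theta$ is a finite positive measure, and $C(\emptyset)=0$. If $S$ is connected, the reflected map takes the exterior of $Y$ onto that of $S\cup S^*$. Then $Y$ is an interval and $C(S)=4\,\mathrm{cap}(S\cup S^*)$, where cap is the logarithmic capacity[11]. For example, a half disc of radius $R$ has $C=4R$.

We say that a function $\Phi\ge0$ on $\overline H$ has a *majorant of mass $M$* if there is a bounded, continuous, superharmonic $v$ on $H$, with $\liminf v\ge\Phi$ at every point of $\overline H$, and with

$$v(w)=(M+o(1))\frac{Im[w]}{\pi|w|^2}\qquad\text{as } Im[w]\to\infty. \tag{8}$$

Denoting the Poisson integral by $P$, we have two cases.

(a) The indicator of a small enough neighbourhood of a window $S$ has a majorant of mass arbitrarily close to $C(S)$. Indeed, take a bounded open set $U\supset Y$ of length close to $|Y|$. Put $v=P[1_U]\circ f^{-1}$ in $\Omega$, and $v=1$ in the rest of $H$. This function is continuous, and harmonic wherever it is below its maximum, so it is superharmonic. It tends to 1 at $S$. Hence $(1+\delta)v$, with $\delta>0$, is a majorant of mass $(1+\delta)|U|$.

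(b) If $\Phi$ is continuous, subharmonic and $O(|w|^{-2})$, the maximum principle shows that $P[\Phi]$ is a majorant. Its mass is $\int_{\mathbb R}\Phi(u)\,du$.

For a Herglotz function $h$ of slope $\tau>0$, the composition $v\circ h$ is bounded and superharmonic. In each half plane $Im[z]>y_0$ it therefore dominates the Poisson integral of its boundary values. Letting $y_0\to0$, Fatou's lemma gives

$$P[\Phi\circ h](z)\le v(h(z)). \tag{9}$$

On setting $z=iy$, multiplying by $\pi y$ and letting $y\to\infty$, we get

$$\int_{\mathbb R}\Phi(h(u))\,du\le M/\tau,\qquad\text{and in particular}\qquad|\{u:h(u)\in S\}|\le C(S)/\tau. \tag{10}$$

We now turn to the Z$\mu$M filter. Let $W$ be a closed bounded interval of positive frequencies, in which $\epsilon(\omega)$ is continuous and $Im[\epsilon]>0$. The permeability is any function (2), and it may be redesigned for each $d$. We use the variable $w=(kd)^2\mu=\tau^2m$, so that $x^2=\epsilon w$, and introduce the line shape

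$$\Lambda_\omega(w)=\left|\frac{2x}{\epsilon(\omega)\sin x}\right|^2,\qquad J(\omega)=\int_{\mathbb R}\Lambda_\omega(u)\,du. \tag{11}$$

For real $w$ and imaginary $\epsilon$, this is the shape found in Ref. 4. Since $\epsilon w$ is never a positive real number for $w\in\overline H$, the function $x/\sin x$ has no poles there.

Let $\varphi=\arg\epsilon$ and $\beta=\min(\sin\frac\varphi2,\cos\frac\varphi2)$. Then $q\ge\beta|x|$. Eq. (6) gives $T\le4e^{-2r}/\sinh^2q$, with $e^r=|a/x|$. Using also $|\sin x|\ge\sinh q$ and $\sinh y\ge y\cosh(y/2)$, we find

$$\max\{(kd)^2T,\ \Lambda_\omega(w)\}\le\frac{4}{\beta^2|\epsilon|^2\cosh^2(\beta|x|/2)}. \tag{12}$$

The peak is thus at most of order $(kd)^{-2}$. Accordingly, for a level $\nu>0$ we define the pass band $E$ and the set $S_\omega$ by

$$E=\{\omega\in W:(kd)^2T\ge\nu\},\qquad S_\omega=\{w\in\overline H:\Lambda_\omega(w)\ge\nu\}.$$

The set $S_\omega$ is compact by Eq. (12), and it is a window by the maximum principle.

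Eq. (12) shows that $|w|\le R$ in $E$, with $R$ given below. *Hence a thick lossy slab transmits only where $|\mu|\le R/(kd)^2$.* Applying Eq. (10) to $w(\zeta)$, which has slope $\tau^2$, we obtain for every thickness

$$|E|\le\frac{2Rc^2}{\omega d^2},\qquad R=\frac{4}{\beta^2|\epsilon|}\,\mathrm{arccosh}^2\frac{2}{\beta|\epsilon|\sqrt\nu}. \tag{13}$$

Here $\omega$, $\beta$ and $|\epsilon|$ take their least values in $W$, and $E$ is empty if the argument of arccosh is below 1. The best constants are as follows.

**(II)** *For fixed $\nu$ and $d\to\infty$, uniformly over all permeabilities (2),*

$$|E|\le\frac{c^2}{2d^2}\left[\sup_W\frac{C(S_\omega)}{\omega}+o(1)\right],\qquad\int_WT\,d\omega\le\frac{c^4}{2d^4}\left[\sup_W\frac{J(\omega)}{\omega^3}+o(1)\right]. \tag{14}$$

*Both bounds are asymptotically attained, the first at a level $\nu-o(1)$.*

To prove this, fix $\omega_c\in W$ and $\delta>0$. By Eq. (1),

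$$\frac1{kd\,t}=\frac{\cos x}{kd}-\frac i2\left(\epsilon+\frac{w}{(kd)^2}\right)\frac{\sin x}{x}.$$

Thus $(kd)^2T\to\Lambda_{\omega_c}(w)$ uniformly for bounded $w$, as $d\to\infty$ and $\omega\to\omega_c$. Large $w$ is controlled by Eq. (12). There is therefore an open neighbourhood $V$ of $\omega_c$ in $W$ such that, for large $d$,

$$|(kd)^2T-\Lambda_{\omega_c}(w)|\le\delta/|w+i|^2\qquad(\omega\in V,\ w\in\overline H). \tag{15}$$

Let $\eta_d$ be either of the measures $\tau^21_E\,d\zeta$ or $\tau^2(kd)^2T\,1_W\,d\zeta$. By Eq. (15), its density in $V$ is at most $\tau^2\Phi(w)$. In the first case $\Phi$ is the indicator of $\{\Lambda_{\omega_c}\ge\nu-\delta\}$, a compact set that shrinks to $S_{\omega_c}$ as $\delta\to0$. In the second case $\Phi=\Lambda_{\omega_c}+\delta/|w+i|^2$. By (a) and (b), for small $\delta$ this $\Phi$ has a majorant whose mass $M$ is as close as we wish to $C(S_{\omega_c})$ or to $J(\omega_c)$, respectively. A finite cover of $W$ and Eq. (10) show that the total mass of $\eta_d$ stays bounded.

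It remains to show that several peaks cannot together beat a single one. The Herglotz function $-1/m$ behaves as $-1/\zeta$ when $\zeta\to i\infty$. Therefore $Im[m]/\pi|m|^2=P[\kappa_d]$ for a probability measure $\kappa_d$. At fixed $\zeta\in H$ we have $Im[w]\ge\tau^2Im[\zeta]\to\infty$, so Eqs. (8) and (9) give

$$P[\eta_d|_V](\zeta)\le\tau^2v(\tau^2m(\zeta))=(M+o(1))\,P[\kappa_d](\zeta).$$

Any sequence of slabs with $d\to\infty$ has a subsequence along which $\eta_d\to\eta$ and $\kappa_d\to\kappa$ vaguely, with $\kappa$ of mass at most 1. In the limit $P[\eta|_V]\le MP[\kappa]$, and so $\eta\le M\kappa$ in $V$. The same $\kappa$ serves for every $V$. Now $\tau^2|E|=\int d\eta_d/2\omega$ in the first case, and $\tau^4\int_WT\,d\omega=\int d\eta_d/2\omega^3$ in the second. Splitting $W$ into finitely many disjoint pieces, each within a small $V$, gives Eq. (14).

To attain the first bound, let $f$ be the map of $S_{\omega_c}$ and choose $w=f(\tau^2(\omega^2-\omega_c^2))$. With $X=u+\tau^2\omega_c^2$, Eq. (7) gives

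$$\mu=1-\frac1{\tau^2\omega^2}\left(\tau^2\omega_c^2-\int\frac{d\theta}{X}\right)+\int\frac{d\theta}{X(X-\tau^2\omega^2)},$$

which has the form (2) for large $d$. Then $w\in S_{\omega_c}$ on a set of frequencies of length $(C(S_{\omega_c})+o(1))/2\omega_c\tau^2$, and there $(kd)^2T\ge\nu-o(1)$ by Eq. (15). For the second bound choose $\mu=1-\omega_c^2/\omega^2$. Then $w=\tau^2(\omega^2-\omega_c^2)$, and integrating Eq. (15) near $\omega_c$ gives the area $(J(\omega_c)+o(1))/2\omega_c^3\tau^4$. In both cases $\omega_c$ is chosen to approach the supremum, and if it is an end of $W$ the peak is shifted inwards by an amount of order $1/d$. This proves (II).

For an ohmic slab, where $a=ig$ with $g>0$ independent of frequency, the limits are exact at every thickness. Let $S=\{b\in\overline H:|t(ig,b)|^2\ge T_0\}$, with $T_0>0$. As before this is a window, and $|t(ig,b)|^2$ falls under (b). Both are symmetric under $b\to-b^*$. Since $b(\omega)$ is odd with slope $\tau$, positive frequencies account for half of Eq. (10):

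$$|\{\omega>0:T\ge T_0\}|\le\frac{c\,C(S)}{2d},\qquad\int_0^\infty T\,d\omega\le\frac c{2d}\int_{\mathbb R}|t(ig,u)|^2du. \tag{16}$$

With $z=\tau(\omega-\omega_c^2/\omega)$, equality holds for $b=f(z)$ and for $b=z$, respectively, at any $\omega_c>0$. Indeed, both are odd Herglotz functions of slope $\tau$, and the two positive frequencies that give $\pm z$ differ by $|z|/\tau$.

These results can be compared with the slab of Ref. 1, which has $d=15$ cm and $\epsilon=-0.1+0.5i$ at 11 GHz. There $g_e\approx17.3$. At $\mu=0$ one has $T=|1-ia/2|^{-2}\approx0.010$, and Eq. (3) shows that no choice of $\mu$ or $Re[\epsilon]$ gives more than 0.036.

The undamped Lorentzian of Ref. 1 is $\mu=(\omega^2-\omega_m^2)/(\omega^2-\omega_0^2)$, so near its zero $w\approx\tau^2(\omega^2-\omega_m^2)/(1-\omega_0^2/\omega_m^2)$. In a thick slab it therefore reaches the fraction $1-\omega_0^2/\omega_m^2\approx0.33$ of the optimal area at that frequency. Lowering $\omega_0$ approaches the optimum, and by (II) additional resonances cannot exceed it. With any fixed nonzero damping, $|\mu|$ stays away from zero and Eq. (12) makes the peak decay exponentially with $d$.

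One may try to escape the $d^{-2}$ law by making $\epsilon$ vanish too, or by using an inhomogeneous structure. Consider then any linear, time invariant, passive structure between two planes a distance $d$ apart, such as a three-dimensional lattice of wires and rings. Its directly transmitted amplitude has no gain and does not arrive before the time $\tau$. Namely[12], $t$ is analytic in $H$ and

$$|t(\omega)|\le e^{-\tau Im[\omega]}. \tag{17}$$

We assume nothing else, so $t$ may have zeros. A specification on $t$ is written as $t\in e^{iS}$, where the real part of a point of $S$ is an allowed phase and its imaginary part an allowed attenuation. Zero index behavior corresponds to a window around the origin.

**(III)** *Let $S$ be a connected window, not a single point, of horizontal extent less than $2\pi$. If $t\in e^{iS}$ throughout a band $\omega_1<\omega<\omega_2$ of positive frequencies, then*

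$$\omega_2-\omega_1\le C(S)\,c/d, \tag{18}$$

*and no smaller multiple of $C(S)c/d$ is valid in general. Suppose in addition that $S$ is symmetric about the imaginary axis, and that $t=e^{i\Theta}$, with $\Theta$ analytic and odd in $H$ and $\Theta\in S$ in the band. Then*

$$\omega_2-\omega_1\le C(S)\,c/2d, \tag{19}$$

*and every band that satisfies Eq. (19) is realized by a homogeneous slab.*

The second case describes a stack of slabs whose total phase lies in $S$, and not only its value modulo $2\pi$. For such a stack $1/t$ is a polynomial in the entries of the transfer matrices. It is analytic in $H$ and positive on the imaginary axis, so $\Theta$ exists.

In that case $\Theta$ is a Herglotz function of slope at least $\tau$, and it lies in $S$ in the band and in its mirror image. Eq. (10) then gives Eq. (19). Conversely, choose $a=b=f(\tau(\omega-\omega_1\omega_2/\omega))$, which is an odd Herglotz function of slope $\tau$. Eq. (1) gives $t=e^{ia}$, and under Eq. (19) the argument of $f$ stays in $Y=[-C/2,C/2]$ throughout the band.

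When $t$ has zeros there is no such $\Theta$, and Eq. (18) needs a different argument. Suppose that it fails. Let $S'$ be the upper half of the closed region bounded by a level curve of the Green function of the exterior of $S\cup S^*$. This is a Jordan region whose base lies on the real axis. For a low enough level, its extent is less than $2\pi$ and $C(S')<\tau(\omega_2-\omega_1)$. Let $f_1$ and $Y_1$ be its map and interval. We use the variable $z=\omega\tau+\mathrm{const}$, with the real constant chosen so that $Y_1$ lies inside the band.

We first claim that, for small $y_0>0$ and all $z\in Y_1$, we have $t(z+iy_0)=e^{i\vartheta(z)}$ with $\vartheta$ continuous and interior to $S'$. Let $K=e^{iS''}$, where $S''$ comes from a still lower level curve. Since $K$ is a closed Jordan region, for each $t_0\notin K$ Runge's theorem gives a polynomial $F$ with $|F(t_0)|>\max_K|F|$. The bounded analytic function $F\circ t$ has modulus at most $\max_K|F|$ in the band. By the Poisson formula, $t_0$ cannot be a limit of $t(z)$ as $z$ tends to a point of $Y_1$. So $t(z+iy_0)$ approaches $K$ uniformly on $Y_1$. It also lies in the open unit disc, by Eq. (17), and the claim follows.

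Now consider

$$\Psi(z)=1-t(z+iy_0)\,e^{-if_1(z)},$$

which is analytic in $H$ and continuous up to the real axis. Take the contour made of a long real segment and a large semicircle. By Eq. (17) and $f_1=z+O(1/z)$, we have $Re[\Psi]>0$ everywhere on it except possibly in the interior of $Y_1$. On $Y_1$ we have $\Psi=1-e^{i(\vartheta-f_1)}\ne0$, because $f_1$ is on the boundary of $S'$, $\vartheta$ is inside, and the extent is below $2\pi$.

Deform $\vartheta$ to a constant $\vartheta_0$ within the interior of $S'$. During the deformation $\Psi$ does not vanish on $Y_1$, and its real part stays positive at both ends. The winding number of $\Psi$ therefore equals that of $1-e^{i(\vartheta_0-w)}$, when $w$ runs over the top of $S'$ from left to right and returns along the base, where the real part is again positive. This path circles one simple zero clockwise, so the winding number is $-1$. But it counts the zeros of the analytic function $\Psi$ and cannot be negative. This proves Eq. (18).

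To see that Eq. (18) is sharp, take the measure $\theta$ of $S$, a large integer $n$, and the passive medium

$$\epsilon=\mu=1+\int\frac{2\,d\theta(u)}{(u+2\pi n)^2-\omega^2\tau^2}.$$

For $\omega\tau\in2\pi n+Y$, a band of width exactly $C(S)/\tau$, we have $t=e^{ia}$ and $a=2\pi n+f(\omega\tau-2\pi n)+O(1/n)$, with a real remainder. Thus for large $n$ this slab meets any of the enlarged specifications $S'$, whose capacities are arbitrarily close to $C(S)$. This completes the proof of (III).

As an example, let $S$ be a half ellipse with semiaxes $\alpha<\pi$ in phase and $L$ in attenuation, for which $C(S)=2(\alpha+L)$. With $\Delta\omega=\omega_2-\omega_1$, the limits are

$$\Delta\omega\,d/c\le2(\alpha+L)\quad\text{(any structure)},\qquad\Delta\omega\,d/c\le\alpha+L\quad\text{(total phase in }S). \tag{20}$$

In particular, *a passive structure whose transmission phase is constant over a band cannot keep $T$ above a level greater than $e^{-\Delta\omega d/c}$ there.* The second limit is reached by

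$$\epsilon=\mu=\frac{\alpha\,(1-\omega_1\omega_2/\omega^2)+L\sqrt{(1-\omega_1^2/\omega^2)(1-\omega_2^2/\omega^2)}}{\alpha+L}.$$

Profiles of this square root type were found in Ref. 5 for the index of a homogeneous medium. Statement (III) goes further by covering windows of general shape, reflections, and structures with transmission zeros.

Finally, Eq. (1) is symmetric in $\epsilon$ and $\mu$, so (I) and (II) hold for zero permittivity materials with magnetic losses on exchanging the two. We also note that the optimal media are given here as admissible dispersion laws. We have not addressed which microstructures realize them.

In conclusion, the narrow peak of a Z$\mu$M is imposed by causality and does not depend on a model. For a given lossy permittivity its height, width and area are at most of order $d^{-2}$, $d^{-2}$ and $d^{-4}$, and Eqs. (3), (4), (14) and (16) give the optimal bounds. If the structure is left entirely free, a zero-like phase can be kept over a band of order $c/d$ and no more, with the sharp constants of Eqs. (18) and (19).

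# 1. Acknowledgements

The derivation of Eq. (10) is the classical harmonic measure argument behind the lemmas of Boole and Löwner, and $C(S)$ is a standard conformal quantity[11]. The idea of composing a passive response with an auxiliary function to bound a bandwidth is taken from Ref. 7. The trade between attenuation and phase in minimum phase networks goes back to Bode[10], and $\omega-\omega_c^2/\omega$ is the usual band pass substitution of network theory.

# References

1. N. Garcia, M. Muñoz, E. V. Ponizovskaya and M. Nieto-Vesperinas, arXiv:cond-mat/0206476 (2002).

2. B. Heinrich and V. F. Meshcheryakov, JETP Lett. 9, 378 (1969); M. I. Kaganov, JETP Lett. 10, 214 (1969).

3. A. Alù, M. G. Silveirinha, A. Salandrino and N. Engheta, Phys. Rev. B 75, 155410 (2007).

4. A. Coutant, Y. Aurégan and V. Pagneux, arXiv:2001.00824 (2020).

5. J. Skaar and K. Seip, J. Phys. D 39, 1226 (2006), arXiv:physics/0507001.

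6. Ø. Lind-Johansen, K. Seip and J. Skaar, J. Math. Phys. 50, 012908 (2009), arXiv:0706.3054.

7. M. Gustafsson and D. Sjöberg, New J. Phys. 12, 043046 (2010); A. Bernland, A. Luger and M. Gustafsson, J. Phys. A 44, 145205 (2011).

8. M. Cassier and G. W. Milton, J. Math. Phys. 58, 071504 (2017), arXiv:1610.08592.

9. O. D. Miller and F. Monticone, arXiv:2605.24738 (2026).

10. H. W. Bode, *Network Analysis and Feedback Amplifier Design*, Van Nostrand, New York, 1945.

11. J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005; G. F. Lawler, *Conformally Invariant Processes in the Plane*, American Mathematical Society, 2005.

12. H. M. Nussenzveig, *Causality and Dispersion Relations*, Academic Press, New York, 1972; M. Gustafsson, C. Sohl, C. Larsson and D. Sjöberg, EPL 87, 34002 (2009).
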